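\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem}{Remark}

\newcommand{\SL}{{\rm SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Bounds for coefficients of cusp forms via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenkins and Rouse bounded all the Fourier coefficients of a cusp form for
$\SL_2(\Z)$ in terms of the first $\dim S_k$ of them. We give a short proof of
their theorem, with smaller constants and without the factor $\sqrt{\log k}$.
It rests on the maximum principle, the Schwarz lemma and Deligne's bound, and
needs neither $L$-functions nor a computer. The original statement has a
misplaced absolute value. We show that it is false if read literally, and we
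prove the corrected statement, which is the one used to study extremal lattices.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Many counting problems lead to a modular form whose Eisenstein part is known
exactly and whose cuspidal part is an error term. The number of vectors of a given
length in an even unimodular lattice is a typical example. To decide when such a
count is positive, one needs a bound for the error with every constant specified.

Let $S_k$ be the space of cusp forms of weight $k$ for $\SL_2(\Z)$, and suppose
throughout that $\ell := \dim S_k \geq 1$. Let $g_1,\ldots,g_\ell$ be the
normalized Hecke eigenforms in $S_k$, and let $q = e^{2\pi i z}$. For
\[
  G = \sum_{n=1}^{\infty} a(n) q^n = \sum_{i=1}^{\ell} c_i g_i \in S_k,
  \qquad \text{put} \qquad C(G) = \sum_{i=1}^{\ell} |c_i|.
\]
Deligne's theorem gives
\begin{equation}\label{deligne}
  |a(n)| \leq C(G)\, d(n)\, n^{\frac{k-1}{2}},
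\end{equation}
where $d(n)$ is the number of divisors of $n$. In practice one knows the first
few $a(n)$ rather than the $c_i$. Theorem~1 of Jenkins and Rouse \cite{JR},
restated in \cite[Theorem 4]{JR2}, asserts that $|a(n)|/(d(n) n^{(k-1)/2})$ is at most
\begin{equation}\label{printed}
  \sqrt{\log k}\left( 11 \sqrt{\sum_{m=1}^{\ell} \frac{|a(m)|^2}{m^{k-1}}}
  + \frac{e^{18.72} (41.41)^{k/2}}{k^{(k-1)/2}}
  \left| \sum_{m=1}^{\ell} a(m) e^{-7.288m} \right| \right).
\end{equation}
Analogues in levels $2$ and $3$ are due to Jenkins and Pratt \cite{JP} and to
Choi and Im \cite{CI}.

One correction is needed. The last sum in \eqref{printed} arises in \cite{JR}
from the triangle inequality, so the absolute value belongs on each $a(m)$.
Proposition~\ref{counter} below shows that this change cannot be avoided. We
prove the corrected theorem in the following stronger form.

\begin{thm}\label{main}
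For every $G = \sum a(n) q^n \in S_k$, we have
\[
  C(G) \leq 2 \sqrt{\sum_{m=1}^{\ell} \frac{|a(m)|^2}{m^{k-1}}}
  + \frac{864 \cdot 1680^{\ell}}{\ell^{(k-1)/2}}
  \max_{|q| = e^{-7.288}} \left| \sum_{m=1}^{\ell} a(m) q^m \right|.
\]
\end{thm}

\begin{cor}\label{JRform}
For every $G = \sum a(n) q^n \in S_k$ and every $n \geq 1$, we have
\[
  |a(n)| \leq \left( 2 \sqrt{\sum_{m=1}^{\ell} \frac{|a(m)|^2}{m^{k-1}}}
  + \frac{e^{12} (41.41)^{k/2}}{k^{(k-1)/2}}
  \sum_{m=1}^{\ell} |a(m)| e^{-7.288m} \right) d(n) n^{\frac{k-1}{2}}.
\]
\end{cor}

\begin{rem}
Corollary~\ref{JRform} improves both terms of the corrected bound in every weight.
If $a(1),\ldots,a(\ell)$ are all non-negative or all non-positive, it implies the bound
\eqref{printed} exactly as printed. This covers the application in \cite{JR}.
\end{rem}

That application concerns the unique modular form $F_{k,0} = 1 + O(q^{\ell+1})$ of
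weight $k \equiv 0 \pmod 4$. An extremal even unimodular lattice of rank $2k$ has
theta series $F_{k,0}$, and Mallows, Odlyzko and Sloane \cite{MOS} ruled out
such lattices for large $k$ by finding a negative coefficient. Theorem~\ref{main}
limits where negative coefficients can lie.

\begin{thm}\label{extremal}
If $k \equiv 0 \pmod 4$, then the coefficient of $q^n$ in $F_{k,0}$ is positive for
\[
  n \geq \left(e^{15} \ell^3\right)^{\frac{1}{k-2}} \cdot 1.0234\, \ell.
\]
\end{thm}

This contains \cite[Theorem 2]{JR}, which has $e^{58.366} \log k$ and $1.0242382$
in place of $e^{15}$ and $1.0234$. Further work in \cite{JR}, including a long machine
computation, shows that $81632$ is the last weight in which $F_{k,0}$ has no
negative coefficient. We do not revisit that part.

Our last result explains why we do not prove \eqref{printed} for all $G$.

\begin{prop}\label{counter}
Let $k = 12\ell$, where $\ell = 10^4$ or $\ell$ is sufficiently large. There is a form
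$G \in S_k$ for which $|a(n)|/(d(n) n^{(k-1)/2})$ exceeds \eqref{printed} at $n = \ell+1$.
\end{prop}

As in \cite{JR}, we first bound the Petersson norm of $G$ and then pass to $C(G)$,
and we keep the radius $e^{-7.288}$ chosen there. The two steps are carried out
differently. For the first, Jenkins and Rouse integrate the generating function of
Duke and Jenkins \cite{DJ} to estimate every coefficient of a canonical basis.
This requires explicit bounds for the coefficients of $j$ and a computer
verification, on a two-dimensional grid, of a lower bound for $|j(\tau) - j(z)|$.
We instead divide $G$ by $\Delta^{\ell} E_{k-12\ell}$ and compare the quotient on two
circles in the $q$-plane. The maximum principle bounds it on the outer circle by its
size on the inner one, and the Schwarz lemma gives a contraction in the other direction.
This is modeled on the classical argument, associated with Siegel, that a form
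vanishing to high order is zero. Quantitative statements of the same kind appear
in a much more general setting in the work of Pollack \cite{Pol}.

For the second step, \cite{JR} uses the lower bound for $L({\rm Sym}^2 g_i, 1)$
in \cite{Rou}, which depends on the zero-free region of Goldfeld, Hoffstein and
Lieman \cite{GHL}. We only integrate over $y \geq 1$. Schulze-Pillot and Yenirce
\cite{SY}, following Fomenko, apply this device to each eigenform, which costs a
factor $\sqrt{\ell}$. Applying it once, to the first Poincar\'e series, avoids the
loss. The resulting inequality is a weak form of a standard consequence of
Petersson's formula.

Section~\ref{prelim} collects standard facts and two elementary estimates.
Section~\ref{mainproof} contains the proofs of Theorem~\ref{main} and
Corollary~\ref{JRform}. Theorem~\ref{extremal} and Proposition~\ref{counter} are
proved in Sections~\ref{extremalproof} and~\ref{counterproof}.

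\section{Preliminaries}\label{prelim}

Apart from Deligne's theorem, the facts about modular forms that we use are classical;
see \cite[Chapter VII]{Ser}. Write $z = x+iy$, and let
$\F = \{ z : |x| \leq 1/2,\ |z| \geq 1,\ y > 0\}$ be the usual fundamental domain. Put
\[
  r = e^{-7.288}, \qquad R = e^{-\pi\sqrt{3}}.
\]
Then $2r < 0.00137 < R < 0.00434$, and $|q| \leq R$ on $\F$. Recall that
\begin{gather*}
  E_4 = 1 + 240 \sum_{n \geq 1} \sigma_3(n) q^n, \qquad
  E_6 = 1 - 504 \sum_{n \geq 1} \sigma_5(n) q^n, \\
  \Delta = q \prod_{n \geq 1} (1-q^n)^{24}.
\end{gather*}
We have $k = 12\ell + k'$ with $k' \in \{0,4,6,8,10,14\}$, and
$k' = 4a+6b$ with $a \in \{0,1,2\}$ and $b \in \{0,1\}$. Define
\[
  D = \Delta^{\ell} E_4^a E_6^b = q^{\ell} U(q).
\]
By the valence formula, each $G \in S_k$ is divisible by $E_4^a E_6^b$. Hence $G/D$
is holomorphic on the upper half plane and invariant under $\SL_2(\Z)$.

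We need only rough bounds for $U$. For $s \geq 0$ and $0 \leq t < 2^{-s}$, the
inequality $n \leq 2^{n-1}$ gives
\[
  \lambda_s(t) := \sum_{n \geq 1} \sigma_s(n) t^n
  = \sum_{n \geq 1} \frac{n^s t^n}{1-t^n} \leq \frac{t}{(1-t)(1-2^s t)}.
\]
Substitution yields the following upper bounds.
\[
\begin{array}{c|ccc}
  t & \lambda_0(t) & 240\lambda_3(t) & 504\lambda_5(t) \\ \hline
  0.00137 & 0.00138 & 1/3 & 3/4 \\
  0.00434 & 0.00438 & 1.1 & 2.6
\end{array}
\]
For $|q| \leq t$, the three columns bound $\bigl|\log \prod |1-q^n|\bigr|$,
$|E_4 - 1|$ and $|E_6 - 1|$. Since $(2/3)^2 (1/4) = 1/9$ and $(2.1)^2 (3.6) < 16$, we obtain
\begin{equation}\label{U}
\begin{aligned}
  |U(q)| &\geq \tfrac{1}{9}\, e^{-0.03312\ell} && \text{for } |q| \leq 2r, \\
  |U(q)| &\leq 16\, e^{0.10512\ell} && \text{for } |q| \leq R.
\end{aligned}
\end{equation}

For a function $\phi$ on $\F$, modular or not, let
\[
  \|\phi\|^2 = \int_{\F} |\phi|^2 y^{k-2} \, dx \, dy.
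\]
The $g_i$ are orthogonal for the corresponding inner product. Deligne
\cite[Th\'eor\`eme 8.2]{Del} proved that the $p$th coefficient of $g_i$ has absolute
value at most $2p^{(k-1)/2}$ for each prime $p$, and the Hecke relations then give
\eqref{deligne}.

Set $\gamma_k = (k-2)!/(4\pi)^{k-1}$. Then
$\int_0^\infty y^{k-2} e^{-4\pi n y} \, dy = \gamma_k / n^{k-1}$. Since $k \geq 12$, we also have
\[
  \int_1^{\infty} y^{k-2} e^{-4\pi y} \, dy
  = \gamma_k e^{-4\pi} \sum_{i=0}^{k-2} \frac{(4\pi)^i}{i!}
  \geq \gamma_k e^{-4\pi} \sum_{i=0}^{10} \frac{(4\pi)^i}{i!}
  > 0.29\, \gamma_k.
\]
The domain $\F$ lies in the strip $|x| \leq 1/2$, $y > 0$, and contains the part of it with
$y \geq 1$. So if $\phi = \sum_{n \geq 1} b(n) q^n$ converges for $|q| < 1$,
Parseval's identity in $x$ gives
\begin{equation}\label{parseval}
  \frac{\gamma_k}{4} |b(1)|^2 \leq \|\phi\|^2
  \leq \gamma_k \sum_{n \geq 1} \frac{|b(n)|^2}{n^{k-1}}.
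\end{equation}
We will use the upper bound only when $\phi$ is a polynomial in $q$.

\section{Proof of Theorem~\ref{main} and Corollary~\ref{JRform}}\label{mainproof}

Fix $G = \sum a(n) q^n \in S_k$, and put
\[
  H = \sum_{m=1}^{\ell} a(m) q^m, \qquad N = \max_{|q| = r} |H|.
\]
The heart of the proof is a pointwise bound for $G$ by $H$ and a single monomial.

\begin{lem}\label{pointwise}
For $|q| \leq R$, we have $|G| \leq |H| + 432 \cdot 1680^{\ell} N |q|^{\ell}$.
\end{lem}

\begin{proof}
Let $f = G/D$ and $h = H/D$. By \eqref{U}, $U$ has no zero in $|q| \leq 2r$, so we may define
\[
  M = \max_{|q| = r} |f|, \qquad K = \max_{r \leq |q| \leq 2r} |h|.
\]
We first show that
\begin{equation}\label{maxprinciple}
  |f| \leq M \qquad \text{for } r \leq |q| \leq R.
\end{equation}
The circle $|q| = r$ is the line $y = v$, where $v = 7.288/(2\pi) > 2/\sqrt{3}$.
If $z$ is in the strip $1/v \leq y \leq v$, then every $\SL_2(\Z)$-translate of $z$ has
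imaginary part at most $\max(y, 1/y) \leq v$. As $f$ is invariant, the maximum of $|f|$
on this strip is attained at a point of $\F$. That point is not on the lower edge, because
$1/v < \sqrt{3}/2$. By the maximum principle, the maximum is attained on the upper edge.
This proves \eqref{maxprinciple}.

In particular, $|f-h| \leq M+K$ on $|q| = 2r$. The function
$f - h = (G-H)/(q^{\ell} U)$ is holomorphic on $|q| \leq 2r$ and vanishes at $q = 0$.
The Schwarz lemma therefore gives
\begin{equation}\label{schwarz}
  |f-h| \leq \tfrac{1}{2}(M+K) \qquad \text{for } |q| \leq r.
\end{equation}
Taking $|q| = r$, we find that $M \leq K + \frac{1}{2}(M+K)$, so $M \leq 3K$.
Now \eqref{schwarz} says that $|G-H| \leq 2K|D|$ for $|q| \leq r$, and
\eqref{maxprinciple} says that $|G| \leq 3K|D|$ for $r \leq |q| \leq R$. In either case,
\[
  |G| \leq |H| + 3K|D|.
\]

Finally, $H/q^{\ell}$ is a polynomial in $1/q$, so $|H/q^{\ell}| \leq N r^{-\ell}$ for
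$|q| \geq r$. Thus \eqref{U} gives $K \leq 9 e^{0.03312\ell} r^{-\ell} N$, and then
$3K|D| \leq 432\, e^{7.42624\ell} N |q|^{\ell}$ for $|q| \leq R$.
The lemma follows, since $\log 1680 > 7.4265$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{pointwise} holds on all of $\F$. Taking norms, and applying the upper bound in
\eqref{parseval} to $H$ and to $q^{\ell}$, we get
\begin{equation}\label{norm}
  \frac{\|G\|}{\sqrt{\gamma_k}} \leq \sqrt{\sum_{m=1}^{\ell} \frac{|a(m)|^2}{m^{k-1}}}
  + \frac{432 \cdot 1680^{\ell} N}{\ell^{(k-1)/2}}.
\end{equation}
Next let $P = \sum_i g_i/\|g_i\|^2$ and $S = \sum_i 1/\|g_i\|^2$. The coefficient of $q$ in
$P$ is $S$, and $\|P\|^2 = S$ by orthogonality. The lower bound in \eqref{parseval}
gives $\gamma_k S^2/4 \leq S$, so $S \leq 4/\gamma_k$. By the Cauchy--Schwarz inequality,
\[
  C(G) \leq \Bigl( \sum_{i=1}^{\ell} |c_i|^2 \|g_i\|^2 \Bigr)^{1/2} \sqrt{S}
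  \leq \frac{2\|G\|}{\sqrt{\gamma_k}}.
\]
Together with \eqref{norm}, this is the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{JRform}]
We have $k/\ell = 12\left(1 + \frac{k'}{12\ell}\right) \leq 26$, and so
\[
  (k/\ell)^{(k-1)/2} \leq (k/\ell)^{6\ell} (k/\ell)^{k'/2} \leq 12^{6\ell} (26e)^{k'/2}.
\]
Since $1680 \cdot 12^6 < (41.41)^6$, $26e < 2 \cdot 41.41$ and $k' \leq 14$, it follows that
\[
  \frac{864 \cdot 1680^{\ell}}{\ell^{(k-1)/2}}
  \leq \frac{864 \cdot 2^7 (41.41)^{k/2}}{k^{(k-1)/2}}
  < \frac{e^{12} (41.41)^{k/2}}{k^{(k-1)/2}}.
\]
Now combine Theorem~\ref{main} with \eqref{deligne} and
$N \leq \sum_{m=1}^{\ell} |a(m)| r^m$.
\end{proof}

\section{Proof of Theorem~\ref{extremal}}\label{extremalproof}

We follow the deduction in \cite[Section 4]{JR}. Since $4 \mid k$, the Eisenstein series
of weight $k$ is $E_k = 1 + \beta \sum \sigma_{k-1}(n) q^n$ with $\beta > 0$. Let
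$G = F_{k,0} - E_k = \sum a(n) q^n \in S_k$. For $1 \leq m \leq \ell$,
\[
  |a(m)| = \beta \sigma_{k-1}(m) \leq \zeta(11) \beta m^{k-1} \leq 1.001 \beta m^{k-1}.
\]
The function $m^{k-1} r^m$ increases on $[1,\ell]$, because $k-1 > 7.288\ell$. Hence
$N \leq 1.001 \beta \ell^k r^{\ell}$. Using Theorem~\ref{main} and
$1680 r < 1.1487 < (1.0234)^6$, we find that
\[
  C(G) \leq 1.001 \beta \left( 2\ell^{k/2} + 864 (1680 r)^{\ell} \ell^{(k+1)/2} \right)
  \leq 867 \beta \sqrt{\ell}\, (1.0234\ell)^{k/2}.
\]
By \eqref{deligne} and $d(n) \leq 2\sqrt{n}$, the $n$th coefficient of $F_{k,0}$ is at least
$\beta n^{k-1} - 2C(G) n^{k/2}$. It is therefore positive if
\[
  n^{(k-2)/2} > 1734 \cdot 1.0234\, \ell^{3/2} (1.0234\ell)^{(k-2)/2}.
\]
As $1734 \cdot 1.0234 < e^{15/2}$, this holds in the stated range. \qed

\section{Proof of Proposition~\ref{counter}}\label{counterproof}

Let $k = 12\ell$ with $\ell \geq 25$, let $T = e^{7.288} = 1462.6\ldots$, and put
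\[
  G = \Delta^{\ell} \, (j - 744 + 24\ell - T) \in S_k,
\]
where $j = E_4^3/\Delta = q^{-1} + 744 + 196884q + \cdots$. From
\[
  \Delta^{\ell} = q^{\ell} \left(1 - 24\ell q + (288\ell^2 - 36\ell) q^2 + \cdots\right)
\]
we obtain
\[
  G = q^{\ell-1} - T q^{\ell}
  - \left( 288\ell^2 - (24T - 36)\ell - 196884 \right) q^{\ell+1} + \cdots.
\]
Thus $\sum_{m=1}^{\ell} a(m) e^{-7.288m} = 0$, and the second term of \eqref{printed}
vanishes. Moreover,
\[
  (\ell+1)^{k-1} \sum_{m=1}^{\ell} \frac{|a(m)|^2}{m^{k-1}}
  = \left(\frac{\ell+1}{\ell-1}\right)^{k-1} + T^2 \left(\frac{\ell+1}{\ell}\right)^{k-1}
  \leq e^{25} + T^2 e^{12} < e^{27}.
\]
The bound \eqref{printed} would then force
\[
  |a(\ell+1)| \leq 11 e^{13.5} \sqrt{\log k} \; d(\ell+1).
\]
This fails for all large $\ell$, since the left side is asymptotic to $288\ell^2$ and the
right side is $O(\sqrt{\ell \log \ell})$. For $\ell = 10^4$ we have $\ell + 1 = 73 \cdot 137$, so the
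right side is less than $2 \cdot 10^{8}$, while the left side exceeds $2.8 \cdot 10^{10}$. \qed

\begin{thebibliography}{99}

\bibitem{CI} S.~Choi and B.-H. Im, \emph{Bounds for the coefficients of cusp forms for
$\Gamma_0(3)$}, J. Number Theory \textbf{188} (2018), 48--70.

\bibitem{Del} P.~Deligne, \emph{La conjecture de Weil. I}, Inst. Hautes \'Etudes Sci.
Publ. Math. \textbf{43} (1974), 273--307.

\bibitem{DJ} W.~Duke and P.~Jenkins, \emph{On the zeros and coefficients of certain weakly
holomorphic modular forms}, Pure Appl. Math. Q. \textbf{4} (2008), 1327--1340.

\bibitem{GHL} D.~Goldfeld, J.~Hoffstein and D.~Lieman, \emph{An effective zero-free region},
appendix to J.~Hoffstein and P.~Lockhart, \emph{Coefficients of Maass forms and the Siegel
zero}, Ann. of Math. (2) \textbf{140} (1994), 161--181.

\bibitem{JP} P.~Jenkins and K.~Pratt, \emph{Coefficient bounds for level 2 cusp forms and
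modular functions}, arXiv:1408.1083.

\bibitem{JR} P.~Jenkins and J.~Rouse, \emph{Bounds for coefficients of cusp forms and
extremal lattices}, Bull. Lond. Math. Soc. \textbf{43} (2011), 927--938. Statements are quoted
from arXiv:1012.5991.

\bibitem{JR2} P.~Jenkins and J.~Rouse, \emph{Modular forms with only nonnegative
coefficients}, arXiv:2507.17949.

\bibitem{MOS} C.~L. Mallows, A.~M. Odlyzko and N.~J.~A. Sloane, \emph{Upper bounds for
modular forms, lattices, and codes}, J. Algebra \textbf{36} (1975), 68--76.

\bibitem{Pol} A.~Pollack, \emph{Automatic convergence for holomorphic modular forms},
arXiv:2603.00838.

\bibitem{Rou} J.~Rouse, \emph{Bounds for the coefficients of powers of the
$\Delta$-function}, Bull. Lond. Math. Soc. \textbf{40} (2008), 1081--1090.

\bibitem{SY} R.~Schulze-Pillot and A.~Yenirce, \emph{Petersson products of bases of spaces
of cusp forms and estimates for Fourier coefficients}, arXiv:1602.01803.

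\bibitem{Ser} J.-P. Serre, \emph{A course in arithmetic}, Graduate Texts in Mathematics,
vol.~7, Springer-Verlag, New York, 1973.

\end{thebibliography}

\end{document}
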